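\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,setspace,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\overline\theta}
\newcommand{\vb}{\widetilde\beta}

\begin{document}

\begin{titlepage}
\title{A Short Proof of the Optimality of Baseline Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{M26} shows that an inequality-aware regulator who does not know a screening monopolist's cost should mandate basic options and leave premium options unregulated. I give a shorter, elementary proof of the whole theorem. The optimal qualities are written in closed form. A monotone markup index treats pooling and separation together. Joint deviations in contract choice and menu design are ruled out by taking a running minimum, without solving the deviating firm's problem. The proof also weakens the assumptions: monotone hazard rates replace smooth log-concave densities.
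\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\onehalfspacing

\section{Introduction}\label{sec:intro}

Regulators often oblige a firm to sell a cheap basic product and leave the rest of its product line alone. \citet[Theorem~1]{M26} shows that such \emph{baseline regulation} is optimal when willingness to pay (WTP) and production cost are both private information and the regulator favors low-WTP consumers. If this preference is strong enough, one required product is all that is needed.

The theorem is difficult because the firm can deviate twice. It can take the contract meant for another cost type, and it can then add any options it likes. The original proof deals with this by studying the firm's best response to an arbitrary contract. It shows that a relaxed version of that problem has a solution, that the solution is unique and convex, and that its slope is monotone in the contract. The proof also describes the optimal qualities implicitly, and it signs the derivative of a multiplier separately on pooling and separating regions.

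I replace these steps with three observations. First, the optimal qualities have a closed form, from which their continuity, bounds, and monotonicity can be read off. Second, each operation in that formula preserves the monotonicity of a markup index, so the multiplier is monotone without any differentiation. Third, any menu offered under a wrong contract can be weakly improved to one whose qualities all lie on one side of those the firm should have supplied. The improvement is a running minimum, and it reduces incentive compatibility to a telescoping sum.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:main} states the theorem and explains the argument. Section~\ref{sec:discussion} discusses its scope. The appendix contains the proof, which invokes no result from \citet{M26}.

\paragraph{Related literature.}
The model combines \citet{MR78} with \citet{BM82}. The model and the theorem are due to \citet{M26}, whose proof is the only earlier one I know. I keep its overall plan of solving a relaxed problem, certifying the firm's menu with a multiplier, and ordering contracts by the slopes of their utility guarantees. The relaxed problem and the multiplier are the same as there, and the device of splitting averages at an intermediate type appears in the proof of that paper's Proposition~2. My contribution is the three observations above.

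The tools have a longer history. Optimizing one quality level at a time, as the original proof also does, goes back to \citet{GLS84}, \citet{W93}, and \citet{NS07}; see \citet{A26} for a recent treatment. My closed form is a variant of the min--max formula for isotonic regression \citep{BBBB72}. \citet{BRS09} give a version of that formula with bounds, and \citet{JMZ19} derive such formulas from level sets. \citet{KW26} use ironing to solve a redistribution problem with a pointwise lower bound on the allocation. Treating the multiplier on type-dependent participation constraints as a measure follows \citet{J00}. The markup index is the Ramsey number of nonlinear pricing \citep{W93}, and the running minimum is the construction behind the rising sun lemma of \citet{R32}.

\section{Set-up}\label{sec:model}

\paragraph{Market environment.}
A firm sells to a unit mass of consumers through a menu of options $(q,p)\in\mathbb R_+\times\mathbb R$. Type $\theta$ gets $\theta v(q)-p$ from an option and zero from not buying. The function $v$ is continuous and unbounded, with $v(0)=0$, $v'>0>v''$ on $(0,\infty)$, $v'(0+)=\infty$, and $v'(\infty)=0$. With the convention $1/v'(0)=0$, the function $1/v'$ is an increasing bijection of $\mathbb R_+$. The inverse $c:=v^{-1}$ is strictly convex, and $c'(v(q))=1/v'(q)$.

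Consumer types are private and have distribution $F$ on $\Theta=[\tl,\tu]\subset(0,\infty)$. Quality $q$ costs $\beta q$. The cost type $\beta$ is private to the firm, independent of consumer types, and has distribution $G$ on $(\underline\beta,\overline\beta)$, where $0<\underline\beta<\overline\beta<\infty$. The densities $f$ and $g$ are positive and continuous, and
\begin{equation}\label{eq:hazard}
 h:=\frac{f}{1-F}\quad\text{and}\quad\frac Gg\quad\text{are nondecreasing.}
\end{equation}
\citet{M26} assumes continuously differentiable log-concave densities. This implies \eqref{eq:hazard}, because such a density has log-concave distribution and survival functions \citep{BB05}.

\paragraph{Redistributive preferences.}
Consumers carry a nonnegative, nonincreasing welfare weight $\omega(\theta)$ with mean $\overline\omega$, and profit carries a weight $\omega_F\in[0,\overline\omega)$. If $U(\theta,\beta)$ is consumer utility and $\Pi(\beta)$ is profit, welfare is the expectation over $\beta$ of $\int_\Theta\omega U\,dF+\omega_F\Pi$.

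\paragraph{Regulation.}
A contract is a set of required options. The regulator commits to a collection of contracts. The firm either shuts down, which gives everyone zero, or picks a contract and a menu containing its required options. Each consumer then takes a best option or does not buy. The solution concept is perfect Bayesian equilibrium.

\subsection{Preliminary analysis}\label{sec:prelim}

\paragraph{Consumers' problem.}
By the standard envelope argument \citep{My81}, a menu induces a nondecreasing quality schedule $q$ and utilities $u(\theta)=u(\tl)+\int_{\tl}^\theta v(q(t))\,dt$ with $u(\tl)\ge0$. Conversely, every such pair is induced by the prices $\theta v(q(\theta))-u(\theta)$.

\paragraph{Firm's problem.}
Call $u:\Theta\to\mathbb R$ \emph{admissible} if it is absolutely continuous and nondecreasing and its total quality $Q[u]:=\int_\Theta c(u')\,dF$ is finite. Admissible functions need not be convex. Let $\phi:=\theta-(1-F)/f$, which is strictly increasing by \eqref{eq:hazard}, and define
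\begin{equation}\label{eq:J}
 J_\beta(u):=\int_\Theta\phi u'\,dF-\beta Q[u]-u(\tl).
\end{equation}
Integration by parts shows that a menu inducing $u$ earns $J_\beta(u)$.

A contract matters only through its \emph{guarantee} $\underline U(\theta)$, the supremum of zero and the utilities that type $\theta$ gets from the required options. The firm can induce exactly those utilities from the consumers' problem that satisfy $u\ge\underline U$, since adding the required options then changes nobody's utility.

Monopoly and efficient qualities are defined by
\[
 \frac{\beta}{v'(q^m(\theta,\beta))}=\max\{0,\phi(\theta)\},
 \qquad
 \frac{\beta}{v'(q^e(\theta,\beta))}=\theta .
\]
An operating firm chooses $q\ge q^m$ almost everywhere. If it did not, moving to $\max\{q,q^m\}$ with the same $u(\tl)$ would respect the guarantee and strictly raise \eqref{eq:J}.

\paragraph{Regulator's problem.}
Define
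\[
 \psi(\theta):=\phi(\theta)+\frac{\int_\theta^{\tu}\omega\,dF}{\overline\omega f(\theta)},
 \qquad
 \vb(\beta):=\beta+\Big(1-\frac{\omega_F}{\overline\omega}\Big)\frac{G(\beta)}{g(\beta)} .
\]
The function $\psi$ is continuous, and $\phi\le\psi\le\theta$ because $\omega$ is nonnegative and nonincreasing. The difference $\vb(\beta)-\beta$ is positive and nondecreasing.

Take any equilibrium under any regulation, and let $Q(\beta)$ be the total quality supplied by type $\beta$, with $Q=0$ under shutdown.\footnote{If the firm randomizes, take expectations over its best responses in what follows.} Type $s$ can imitate type $\beta$, so $\Pi(s)\ge\Pi(\beta)+(\beta-s)Q(\beta)$. If $\beta$ operates, then $Q(\beta)>0$, so all lower types earn positive profit and operate too. Let $b$ be the resulting operating cutoff. The same inequality makes $-Q$ a subgradient of the convex function $\Pi\ge0$, and hence
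\begin{equation}\label{eq:rent}
 \Pi(\beta)\ge\int_\beta^bQ(s)\,ds\qquad\text{for }\beta<b .
\end{equation}
Integrating by parts and eliminating $U(\tl,\beta)$ with \eqref{eq:J} gives
\[
 \int_\Theta\omega U\,dF+\omega_F\Pi
 =\overline\omega\int_\Theta[\psi v(q)-\beta q]\,dF-(\overline\omega-\omega_F)\Pi .
\]
Now integrate over $\beta$, insert \eqref{eq:rent}, and change the order of integration. Welfare is at most the objective of
\begin{equation}\tag{R}\label{eq:R}
\begin{aligned}
 \max_{b\in[\underline\beta,\overline\beta],\,q}\quad
 &\overline\omega\int_{\underline\beta}^b\int_\Theta[\psi v(q)-\vb q]\,dF\,dG\\
 \text{subject to}\quad
 &q(\cdot,\beta)\text{ nondecreasing and }q(\cdot,\beta)\ge q^m(\cdot,\beta)\text{ for }\beta<b,
\end{aligned}
\end{equation}
and it equals that objective when \eqref{eq:rent} holds with equality.

Let $q^*$ solve \eqref{eq:R}, and let $\beta^*$ be the largest optimal cutoff. The appendix shows that both exist and that $q^*$ is essentially unique; I use its version that is continuous in $\theta$. For $\beta<\beta^*$, put
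\[
 Q^*(\beta):=\int_\Theta q^*(\theta,\beta)\,dF(\theta),
 \qquad
 \Pi^*(\beta):=\int_\beta^{\beta^*}Q^*(s)\,ds .
\]
Let $U^*(\cdot,\beta)$ have slope $v(q^*(\cdot,\beta))$, with its level set so that it earns type $\beta$ the profit $\Pi^*(\beta)$. The associated prices are $p^*:=\theta v(q^*)-U^*$. I maintain the participation assumption $U^*(\tl,\beta)\ge0$ for all $\beta<\beta^*$, which \citet{M26} imposes with strict inequality.

\section{Optimal inequality-aware regulation}\label{sec:main}

The theorem is stated in terms of averages of $\psi$. For $s<t$, let
\[
 A(s,t):=\frac{\int_s^t\psi\,dF}{F(t)-F(s)},
 \qquad A(t,t):=\psi(t),
 \qquad M(t):=\max_{\tl\le s\le t}A(s,t).
\]
By continuity, $M(t)=\sup_{s<t}A(s,t)$ whenever $t>\tl$.

\begin{definition}[Strong consumer-side redistributive concerns]\label{def:strong}
The regulator has \emph{strong} concerns if, for some interior type $\theta_w$, (i) the weight $\omega$ vanishes above $\theta_w$, and (ii) $A(\tl,\cdot)$ is nonincreasing on $(\tl,\theta_w]$.
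\end{definition}

\begin{theorem}[Baseline regulation; M\"akimattila, 2026]\label{thm:main}
It is optimal to offer one contract for each $\beta<\beta^*$, requiring exactly the options $(q^*(\theta,\beta),p^*(\theta,\beta))$ with $\theta\le\theta^*(\beta)$, where
\begin{equation}\label{eq:cutoff}
 \theta^*(\beta):=\inf\Big\{t\in(\tl,\tu):\ \phi(t)\ge0,\ \ M(t)\le\frac{\vb(\beta)}{\beta}\phi(t)\Big\}.
\end{equation}
This regulation has the following properties.
\begin{enumerate}
\item The cutoff satisfies $\theta^*(\beta)<\tu$. Types up to the cutoff buy the required options, and the firm chooses to sell $q^m(\theta,\beta)$ to each type $\theta>\theta^*(\beta)$.
\item Qualities satisfy $q^m\le q^*\le q^e$, and $q^*(\theta,\beta)$ is nonincreasing in $\beta$.
\item Each type $\beta<\beta^*$ operates under its own contract, and each type $\beta>\beta^*$ shuts down.
\end{enumerate}
If concerns are strong, the contract for $\beta$ consists of the one option $(q^*(\tl,\beta),p^*(\tl,\beta))$.
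\end{theorem}

\paragraph{Qualities in closed form.}
The proof starts by showing that
\begin{equation}\label{eq:formula}
 \frac1{v'(q^*(\theta,\beta))}
 =\min_{\theta\le t\le\tu}\ \max\Big\{0,\ \frac{\phi(t)}{\beta},\ \frac{M(t)}{\vb(\beta)}\Big\}.
\end{equation}
To read the formula, consider withholding the marginal unit at quality level $z$ from all types below $t$. The firm goes along with this if $\phi(t)v'(z)\le\beta$. The regulator gains nothing from any lower threshold if $M(t)v'(z)\le\vb$. Type $\theta$ is denied the unit exactly when some $t\ge\theta$ passes both tests.

\paragraph{Markups.}
The marginal cost of raising $v(q)$ at the assigned quality is $m=\beta/v'(q^*)$. The index $(\theta-m)h$ is the Lerner index on the marginal unit times the elasticity of demand for it. It equals zero under efficient provision and one under monopoly pricing. Lemma~\ref{lem:markup} in the appendix shows that it rises with WTP. As a result, the shadow prices of the required options form a probability measure $\mu$ on the basic types $[\tl,\theta^*]$.

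\paragraph{Deviations.}
Suppose the firm changes consumer utility from $U^*$ to $U^*+\Delta$. It then loses the $\mu$-average of $\Delta$, plus a nonnegative distortion cost that vanishes wherever $\Delta'=0$. The firm therefore never loses from lowering $\Delta$ by replacing parts of its graph with flat pieces, which is what a running minimum does. Taken from the left, it turns any deviation to a higher-cost contract into one with qualities below $q^*$. Taken from the right, it does the reverse for lower-cost contracts. These are the comparisons needed for the usual single-crossing argument.

\section{Discussion}\label{sec:discussion}

\subsection{Distributional assumptions}

The original proof uses $f'$ to sign the derivative of the multiplier. It also uses the monotonicity of $\theta+F/f$ to show that the firm's relaxed best response is convex. Neither is needed here. For instance, \eqref{eq:hazard} admits every positive, continuous, nondecreasing density $f$, although $\theta+F/f$ falls at interior types where such a density rises steeply enough.

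\subsection{Arbitrary contracts}

Lemma~1 of \citet{M26} compares the firm's best responses to two general contracts whose guarantees have ordered slopes. I neither use nor reprove that result. Theorem~\ref{thm:main} only requires comparing a deviation with the deviating type's own allocation. The multiplier for that allocation is already known, which is why an explicit improvement suffices.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Section~\ref{sec:prelim}, optimality follows if the stated contracts induce the solution of \eqref{eq:R} with profits $\Pi^*$. The function $A$ is continuous on the compact set $\{s\le t\}$, so $M$ is continuous. Moreover,
\begin{equation}\label{eq:M}
 \phi(t)\le\psi(t)\le M(t)\le t,
 \qquad
 M(t')\le\max\Big\{M(t),\max_{[t,t']}\psi\Big\}\quad\text{for }t\le t' .
\end{equation}
The last inequality follows by splitting at $t$ any interval that ends at $t'$.

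\paragraph{Optimal qualities.}
Fix $\beta$, let $\rho:=\beta/\vb(\beta)\in(0,1)$, and put
\begin{equation}\label{eq:m}
 n:=\max\{0,\phi,\rho M\},\qquad m(\theta):=\min_{[\theta,\tu]}n .
\end{equation}
Define $q^*$ by \eqref{eq:formula}, that is, by $\beta/v'(q^*)=m$. The function $m$ is continuous and nondecreasing. Since $\phi$ is increasing, $\max\{0,\phi\}\le m\le n\le\theta$, which says that $q^m\le q^*\le q^e$. The right side of \eqref{eq:formula} is nonincreasing in $\beta$. So $q^*$ is feasible in \eqref{eq:R} and has the properties in part~2.

To see that it is optimal, take any feasible $q$ with finite total quality (otherwise the objective is $-\infty$). Let $a(z)$ be the left endpoint of $\{q>z\}$, or $\tu$ if this set is empty. By Fubini's theorem,
\[
 \int_\Theta[\psi v(q)-\vb q]\,dF=\int_0^\infty W_z(a(z))\,dz,
 \qquad
 W_z(a):=\int_a^{\tu}[\psi v'(z)-\vb]\,dF .
\]
Fix $z>0$ and let $k:=\beta/v'(z)$. Because $q\ge q^m$, the point $a(z)$ lies in the compact interval $I:=\{\tl\}\cup\{\phi\le k\}$.

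Call $t$ a \emph{record} if $W_z(t)\ge W_z(s)$ for all $s\le t$. The largest maximizer of $W_z$ on $I$ is the last record in $I$. By the definition of $M$, a type $t>\tl$ is a record exactly when $\rho M(t)\le k$. The records in $I$ are therefore the points of $\{\tl\}\cup\{n\le k\}$, and the last of them is the left endpoint of $\{m>k\}=\{q^*>z\}$. Thus $q^*$ maximizes $W_z(a(z))$ at every $z$, and it is optimal.

The solution is unique almost everywhere because the problem is strictly concave in $v(q)$. At $q^*$, the objective of \eqref{eq:R} is continuous in $b$, so $\beta^*$ exists.

\paragraph{The cutoff and the required options.}
The condition $\rho M(t)\le\phi(t)$ in \eqref{eq:cutoff} can be written as
\begin{equation}\label{eq:cross}
 L(t,\beta):=\frac{M(t)-\phi(t)}{\vb(\beta)-\beta}\ \le\ \frac{\phi(t)}{\beta}.
\end{equation}
By Lemma~\ref{lem:markup} below, $M-\phi$ is nonincreasing. So $L$ is nonnegative, nonincreasing in both arguments, and zero at $t=\tu$. The right side increases in $t$ and is positive at $\tu$. Hence \eqref{eq:cross} implies $\phi(t)\ge0$ and holds exactly on $[\theta^*,\tu]$. By continuity, $\theta^*<\tu$, and equality holds at $\theta^*$ if $\theta^*>\tl$. On $[\theta^*,\tu]$ we have $n=\phi$, so $m=\phi$ and $q^*=q^m$ there.

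The highest required quality, $\bar q(\beta):=q^*(\theta^*(\beta),\beta)$, is nonincreasing. To check this, let $\beta<\beta'$. If $\theta^*(\beta')\le\theta^*(\beta)$, use the monotonicity of $q^*$ in each argument. Otherwise $\theta^*(\beta')>\tl$, and \eqref{eq:cross} gives
\[
 \frac1{v'(\bar q(\beta'))}=L(\theta^*(\beta'),\beta')\le L(\theta^*(\beta),\beta)\le\frac1{v'(\bar q(\beta))}.
\]

The required options for $\beta<\beta^*$ correspond to the tangents of the nonnegative convex function $U^*(\cdot,\beta)$ at types up to $\theta^*(\beta)$. Their guarantee $\underline U(\cdot,\beta)$ therefore equals $U^*(\cdot,\beta)$ up to the cutoff and follows the last tangent afterward. Consequently,
\begin{equation}\label{eq:slopes}
 \underline U_\theta(\theta,\beta)=v\big(\min\{q^*(\theta,\beta),\bar q(\beta)\}\big)
 \quad\text{is nonincreasing in }\beta .
\end{equation}

\paragraph{The firm's menu under its own contract.}
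Fix $\beta<\beta^*$ and write $U=U^*(\cdot,\beta)$. The continuous function $y:=f\cdot(m-\phi)$ lies between $0$ and $1-F$ and vanishes on $[\theta^*,\tu]$. It is nonincreasing by Lemma~\ref{lem:markup}. So $1-y$ is the distribution function of a probability measure $\mu$ on $[\tl,\theta^*]$, possibly with an atom at $\tl$. For $\delta\ge-U'(\theta)$, let
\[
 B(\theta,\delta):=\beta\big[c(U'(\theta)+\delta)-c(U'(\theta))-c'(U'(\theta))\,\delta\big].
\]
This is zero at $\delta=0$ and positive elsewhere. Since $\beta c'(U')=m$, every admissible $U+\Delta$ satisfies
\begin{align}
 J_\beta(U+\Delta)
 &=\Pi^*(\beta)-\Delta(\tl)-\int_\Theta y\Delta'\,d\theta-\int_\Theta B(\theta,\Delta')\,dF\notag\\
 &=\Pi^*(\beta)-\int\Delta\,d\mu-\int_\Theta B(\theta,\Delta')\,dF,\label{eq:identity}
\end{align}
where the second line uses Fubini's theorem. The firm's own contract allows $\Delta=0$ and forces $\Delta\ge0$ on $[\tl,\theta^*]$. Both integrals in \eqref{eq:identity} are then nonnegative, and both vanish only if $\Delta=0$. So $U$ is the unique optimum among admissible functions above the guarantee. This proves part~1.

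\paragraph{Other contracts and shutdown.}
Fix a contract $\hat\beta<\beta^*$, and let $V(s)$ be the supremum of $J_s(u)$ over admissible $u\ge\underline U(\cdot,\hat\beta)$. This bounds what type $s$ can earn under the contract, and the previous step gives $V(\hat\beta)=\Pi^*(\hat\beta)$.

Take $\beta<\beta^*$ with $\beta\ne\hat\beta$, and let $U$, $\theta^*$, and $\mu$ be those of type $\beta$. Put $e:=\underline U(\cdot,\hat\beta)-U$ and consider any admissible $u=U+\Delta$ with $\Delta\ge e$. Define $\widetilde\Delta$ as follows.
\begin{itemize}
\item If $\hat\beta>\beta$, then $e$ is nonincreasing by \eqref{eq:slopes}. Set $\widetilde\Delta(\theta):=\min_{[\tl,\theta]}\Delta$. This function is nonincreasing.
\item If $\hat\beta<\beta$, then $e$ is nondecreasing on $[\tl,\theta^*]$ by \eqref{eq:slopes}, because $U=\underline U(\cdot,\beta)$ there. Set $\widetilde\Delta(\theta):=\min_{[\theta,\theta^*]}\Delta$ for $\theta\le\theta^*$ and $\widetilde\Delta(\theta):=\max_{[\theta^*,\theta]}\Delta$ for $\theta\ge\theta^*$. This function is nondecreasing.
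\end{itemize}
In both cases, $\widetilde\Delta\ge e$ everywhere and $\widetilde\Delta\le\Delta$ on the support of $\mu$.

The function $\widetilde\Delta$ is absolutely continuous, since its change over any interval is at most the integral of $|\Delta'|$ over that interval. Also, $\widetilde\Delta'\in\{0,\Delta'\}$ almost everywhere. Indeed, $\widetilde\Delta$ is locally constant where it differs from $\Delta$. At an interior point other than $\theta^*$ where the two agree, their difference has a local extremum, so their derivatives agree if both exist.

Hence $\tilde u:=U+\widetilde\Delta$ is admissible and respects the guarantee of contract $\hat\beta$. Neither integral in \eqref{eq:identity} has increased, so $J_\beta(\tilde u)\ge J_\beta(u)$. By the monotonicity of $\widetilde\Delta$, we have $Q[\tilde u]\le Q^*(\beta)$ if $\hat\beta>\beta$ and $Q[\tilde u]\ge Q^*(\beta)$ if $\hat\beta<\beta$. For every $s$ between $\beta$ and $\hat\beta$, it follows that
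\[
 J_\beta(u)\le J_\beta(\tilde u)=J_s(\tilde u)+(s-\beta)Q[\tilde u]\le V(s)+(s-\beta)Q^*(\beta).
\]
Taking the supremum over $u$ gives $V(\beta)\le V(s)+(s-\beta)Q^*(\beta)$.

Apply this inequality to each consecutive pair in an evenly spaced grid $\beta=s_0,\dots,s_N=\hat\beta$ and add. Since $Q^*$ is monotone, the Riemann sums converge as $N\to\infty$, and
\[
 V(\beta)\le\Pi^*(\hat\beta)+\int_\beta^{\hat\beta}Q^*(s)\,ds=\Pi^*(\beta).
\]
So no type $\beta<\beta^*$ gains from another contract, whatever it adds to the menu, and each earns $\Pi^*(\beta)>0$ under its own. For $\beta\ge\beta^*$, the monotonicity of $V$ gives $V(\beta)\le\lim_{s\uparrow\beta^*}\Pi^*(s)=0$, so shutting down is optimal. This proves part~3 and shows that the regulation attains the value of \eqref{eq:R}.\footnote{The argument does not require a best menu to exist after a deviation. One does exist, so play off the equilibrium path can be specified. Capping a nondecreasing quality schedule at $q^e(\tu,\underline\beta)$, which bounds all required and monopoly qualities, respects the guarantee and does not reduce profit. One may also take $u(\tl)\le\underline U(\tu,\hat\beta)$. The remaining convex functions form a compact set in the uniform norm, and $J_\beta$ is continuous on it.}

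\paragraph{A single option.}
Suppose concerns are strong. It suffices to show that $m$ is constant on $[\tl,\theta^*]$, since all required options then have the same quality and price. As $0\le m\le m(\theta^*)=\phi(\theta^*)$ on this interval, the claim is immediate if $\theta^*=\tl$ or $\phi(\theta^*)=0$. Otherwise $\rho M(\theta^*)=\phi(\theta^*)>0$, so $M(\theta^*)>\phi(\theta^*)$.

For $\tl<s<t\le\theta_w$, the number $A(\tl,t)$ is a weighted mean of $A(\tl,s)$ and $A(s,t)$. Definition~\ref{def:strong}(ii) gives $A(\tl,s)\ge A(\tl,t)$, so $A(s,t)\le A(\tl,t)$. Thus $M=A(\tl,\cdot)$ on $[\tl,\theta_w]$, and $M$ is nonincreasing there.

For $\theta_w\le t\le\theta^*$, Definition~\ref{def:strong}(i) gives $\psi=\phi$ on $[t,\theta^*]$. By \eqref{eq:M}, $M(\theta^*)\le\max\{M(t),\phi(\theta^*)\}$, and therefore $M(\theta^*)\le M(t)$.

Together, these facts give $M\ge M(\theta^*)$ on $[\tl,\theta^*]$. So $n\ge\rho M(\theta^*)=m(\theta^*)$ on that interval, and $m$ is constant on it.
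\end{proof}

\medskip\noindent
It remains to prove the two monotonicity properties used above. The argument relies only on \eqref{eq:hazard}, \eqref{eq:M}, \eqref{eq:m}, and the monotonicity of $\omega$.

\begin{lemma}\label{lem:markup}
The functions $M-\phi$ and $f\cdot(m-\phi)$ are nonincreasing on $\Theta$.
\end{lemma}

\begin{proof}
By continuity, it is enough to work on $[\tl,\tu)$. For a function $\xi$ with $\xi(\theta)\le\theta$, define the markup index
\[
 R_\xi(\theta):=(\theta-\xi(\theta))\,h(\theta).
\]
On the region $x\le\theta$, the expression $(\theta-x)h(\theta)$ rises when $\theta$ rises or $x$ falls. I use this fact throughout. The three indices
\[
 R_0=\theta h,\qquad R_\phi=1,\qquad
 R_\psi(\theta)=1-\frac{\int_\theta^{\tu}\omega\,dF}{\overline\omega\,[1-F(\theta)]}
\]
are nondecreasing, the last because $\omega$ is nonincreasing. This property passes in turn to $M$, $n$, and $m$. Let $t<t'$.

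If $M(t')\le M(t)$, then $R_M(t)\le R_M(t')$ directly. Otherwise \eqref{eq:M} gives $s\in[t,t']$ with $M(t')\le\psi(s)$, and
\[
 R_M(t)\le R_\psi(t)\le R_\psi(s)\le R_M(t').
\]
So $R_M$ is nondecreasing, and hence so is $R_n=\min\{R_0,\ 1,\ \rho R_M+(1-\rho)R_0\}$.

If $m(t')=m(t)$, then $R_m(t)\le R_m(t')$ directly. Otherwise $m(t)=n(s)$ for some $s\in[t,t']$, and
\[
 R_m(t)\le R_n(s)\le R_n(t')\le R_m(t').
\]

Finally, $M\ge\phi$ and $m\ge\phi$, so each of
\[
 M-\phi=\frac1h\,(1-R_M),\qquad f\cdot(m-\phi)=(1-F)(1-R_m)
\]
is a product of two nonnegative nonincreasing functions.
\end{proof}

\end{document}
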